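# Mesoscopic Spin Magnetism up to the Stoner Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the statistics of the spin magnetization of isolated metallic grains with Wigner–Dyson levels and any exchange coupling below the Stoner threshold. Once the Zeeman splitting, or the temperature divided by the Stoner factor, is large compared with the level spacing, the magnetization is Gaussian. Its variance follows a single scaling function and fixes the area under the correction to the mean. The result holds uniformly up to the threshold and down to zero temperature, including the range where perturbation theory in the level fluctuations fails. At high temperature the canonical mean is obtained to one further order, with the exchange treated exactly. Imry's formula is shown to have no corrections from higher level correlations.

---

The magnetism of a small metal particle reflects the discreteness of its spectrum. Fröhlich, Kubo, and Gor'kov and Eliashberg worked out the consequences at temperatures below the mean level spacing $\Delta$ [1]. Mathur, Gökçedağ and Stone (MGS) showed that long-range spectral correlations leave a trace at much higher temperatures [2]. They obtained the variance of the spin magnetization for free electrons, the mean from Imry's formula [3], and a first-order interaction correction. Their simulations differed from the predicted mean by about a factor of three, which they attributed to corrections to Imry's formula.

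Later work has treated the exchange interaction through the universal Hamiltonian of Kurland, Aleiner and Altshuler [4], whose partition function is known exactly for a given spectrum [5,6]. The difficulty lies in averaging over spectra. Reference [4] reduced the problem near the Stoner threshold to a random potential and derived scaling forms. Burmistrov, Gefen and Kiselev [6], and Lyubshin, Sharafutdinov and Burmistrov [7], took this potential to be Gaussian and worked at $T\gg\Delta$. They found the mean susceptibility perturbatively in the disorder, at low and high field. Reference [7] also bounded the tails of its distribution and showed that the threshold is not shifted. The logarithmic variance at zero temperature without exchange is noted in Ref. [8].

In this Letter we find the limiting distribution of the magnetization without expanding in the exchange or assuming a Gaussian potential. We use the true canonical ensemble and control the errors uniformly in all parameters. To our knowledge, neither this uniform law nor the second-order formula for the mean, Eq. (17), has been obtained before.

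We set $\Delta$, Boltzmann's constant and the electron's moment to unity. The Hamiltonian is

$$H=\sum_k\epsilon_k(\hat n_{k\uparrow}+\hat n_{k\downarrow})-J\hat{\mathbf S}^2-b\hat S_z ,\qquad 0\le J<1, \tag{1}$$

where $b$ is the Zeeman splitting. The magnetization is $M=2T\partial_b\ln Z$, with $Z$ the canonical partition function. The levels form the bulk Wigner–Dyson process with $\beta=1$ or $2$. A grain holds $N=0$ or $1$ electrons in addition to a sea of doubly occupied levels, $k\le0$. In the average $\langle\cdots\rangle$ every level is equally likely to be the top of the sea (the Palm measure). As in Refs. [4,6,7], the Thouless energy is infinite and the Cooper channel is omitted.

Let $\gamma=1/(1-J)$ be the Stoner factor, and put $T_*=\max(1,T/\gamma)$ and $\sigma^2=2/\pi^2\beta$. Define

$$M_{\rm eq}=\gamma b+\gamma\coth\frac{\gamma b}{2T}-\coth\frac b{2T},\qquad 
v(x)=\sigma^2\int_0^\infty\frac{1-\cos xt}{t}\Big(\frac{\pi t}{\sinh\pi t}\Big)^2dt . \tag{2}$$

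$M_{\rm eq}$ is the known result for equidistant levels at $T\gg1$ [6,7]. At large $x$, $v\simeq\sigma^2\ln x$. At small $x$, $v\simeq v_2x^2-v_4x^4$, with $v_2=3\zeta(3)/2\pi^4\beta$ and $v_4=5\zeta(5)/8\pi^6\beta$.

Our main result concerns the variance $\delta M^2$, the mean and the distribution. *Along any sequence of parameters with $b,T>0$, $0\le J<1$ and $\max(b,T/\gamma)\to\infty$,*

$$\delta M^2\sim\gamma^2\,v(b/T_*),\qquad \int_0^b\big(\langle M\rangle-M_{\rm eq}\big)\,db'\sim\frac{\delta M^2}{2\gamma}, \tag{3}$$

*and $(M-M_{\rm eq})/\delta M$ tends to a standard Gaussian, with convergence of all moments.* Here $\sim$ means that the ratio tends to one. The limits $J\to1$ and $T\to0$ may be taken at any rate. By passing to subsequences, it suffices to treat two cases: $T/\gamma\to\infty$ with $b/T_*$ bounded, and $b/T_*\to\infty$.

We first list what is needed from random matrix theory. Let $\mathsf E$ be the average over the translation-invariant level process. Write $X(g)=\sum_kg(\epsilon_k)-\int g$ and $\hat g(t)=\int g\,e^{-it\epsilon}d\epsilon$.

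- (a) $\mathsf EX(g)^2=\pi^{-1}\int_0^\infty K|\hat g|^2dt$, where $0\le K\le1$ and $K(t)=(t/\pi\beta)[1-\delta_{\beta1}t/2\pi+O(t^2)]$ [9].
- (b) For real $g\in H^{1/2}$, $\mathsf Ee^{X(g)}\le\exp(C\int_0^\infty t|\hat g|^2dt)$ [10].
- (c) For fixed smooth $g$ of compact support, $X(g(\cdot/T))$ becomes Gaussian as $T\to\infty$ [11]. By (a) and (b) this extends to $g\in H^{1/2}$ and to moments.
- (d) For $\beta=2$, the cumulants of $X(g)$ of orders $3,\dots,j$ vanish if $\hat g$ is supported in $|t|\le1/j$ [12].
- (e) Alternate levels of two superposed independent $\beta=1$ spectra form a $\beta=2$ spectrum [13].

For a random quantity, $Y=O(a)$ will mean $\|Y\|_p\le C_pa$ for every $p$, with constants independent of $T$, $b$ and $J$. If $g$ has total variation ${\rm TV}(g)$, then

$$X(g)=O\Big({\rm TV}(g)+\Big[\int_0^1t|\hat g|^2dt\Big]^{1/2}\Big). \tag{4}$$

To see this, apply (b) to the average of $g$ over a sliding unit window. The remainder is a superposition, with weight $|dg|$, of terms bounded by one plus the number of levels in a unit interval. That number is $O(1)$ by (b).

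The two averages are related by Campbell's formula. Let $Y_k$ be the value of an observable when the sea ends at level $k$. Let $x_k$ be any energy attached to that filling which shifts with the spectrum. Then

$$\langle Y\rangle=\mathsf E\sum_kw(x_k)Y_k\quad\text{whenever}\quad\int w=1 . \tag{5}$$

We also use Darroch's theorem [14]. For a sum of independent Bernoulli variables, the mean is within one unit of every most probable value, and an integer mean is itself most probable.

We begin with free electrons. Let $f(\epsilon)=1/(e^{\epsilon/T}+1)$, and let $n(\mu)$ be the mean number of spinless fermions in excess of the sea at chemical potential $\mu$. Then $n(\mu)=n(0)+\mu+\nu(\mu)$, where $\nu(\mu)=X(f(\cdot-\mu)-f)$. Write the splitting as $Ty$ and the chemical potential as $T\alpha$, and set

$$\xi(\alpha,y)=\nu(T\alpha+Ty/2)-\nu(T\alpha-Ty/2),\qquad r=1+\xi_y/T .$$

Subscripts on $\xi$ denote partial derivatives. By (a),

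$$\mathsf E\xi^2=v_T(y)\equiv\frac{2T}\pi\int_0^\infty K(t/T)\frac{1-\cos yt}{t^2}\Big(\frac{\pi t}{\sinh\pi t}\Big)^2dt=v(y)+O(1/T). \tag{6}$$

We shall also need $\xi_{yy}=\xi_{\alpha\alpha}/4$ and $\mathsf E\xi_\alpha^2=v_T''(0)-v_T''(y)$.

In the equivalent grand canonical ensemble (EGCE) of Ref. [2], $\alpha$ is tuned to give the right particle number, and the magnetization is $Ty+\xi$. Take $x_k$ in Eq. (5) to be this chemical potential. Since $dN=2Tr\,d\alpha$, a uniform average over the filling turns the sum into an integral with weight $r$, a device used for persistent currents in Ref. [15]. Hence

$$\langle\xi\rangle=\mathsf E\,r\xi=v_T'(y)/2T . \tag{7}$$

This is Imry's formula, obtained with no expansion. In the filling-averaged EGCE, higher level correlations contribute nothing at any temperature.

We now pass to the true canonical ensemble at $T\gg1$; related comparisons for orbital magnetism appear in Ref. [16]. The free partition function $Z^{(0)}$ equals its EGCE counterpart times the probability of having exactly $N$ electrons,

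$$P=\int_{-\pi}^\pi\frac{d\phi}{2\pi}\prod_je^{-i\phi f_j}\big(1-f_j+f_je^{i\phi}\big), \tag{8}$$

where the $f_j$ are the occupations of all spin-orbitals. The particle number has variance $2Tr$, and its $j$th cumulant is $2\partial_\alpha^{j-2}\xi_y$ for $j\ge3$.

Choose $w$ in Eq. (5) smooth and of width $T$, so that only $|\alpha|\le1$ enters. By Eq. (4) and Cauchy's formula, the maximum of $|d\nu(Tz)/dz|$ over the squares $|{\rm Re}\,z\mp y/2|\le2$, $|{\rm Im}\,z|\le2$ is $O(1)$, uniformly in $y$. It therefore exceeds $T^{1/2}$ with probability smaller than any power of $1/T$. This event is negligible. Indeed Darroch's theorem and Chebyshev's inequality give $P\ge C^{-1}(1+Tr)^{-1/2}$, so the canonical moments of $2S_z-Ty-\xi$ are bounded by powers of $1+Tr$.

On the complementary event $r\simeq1$. The integrand of Eq. (8) is at most $e^{-2Tr\cdot2\phi^2/\pi^2}$ in modulus, so the region $|\phi|\ge1$ is exponentially small, as are its derivatives. For $|\phi|\le1$, Laplace's method gives

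$$\ln P=-\tfrac12\ln(4\pi Tr)+\frac{\xi_{y\alpha\alpha}}{16T^2}+O(T^{-3}). \tag{9}$$

The integrand is analytic in $\alpha$ and $y$, so the expansion may be differentiated.

Write $\ln Z^{(0)}={\rm const}+Ty^2/4+A(y)$, where $A$ is even. The canonical magnetization is $Ty+\eta$, with $\eta=2A'=\xi+2\,d\ln P/dy$. At fixed $N$ we have $d/dy=\partial_y-(\xi_\alpha/4Tr)\partial_\alpha$, so

$$\eta=\xi-\frac1r\Big(\frac{\xi_{yy}}T-\frac{\xi_\alpha\xi_{\alpha y}}{4T^2}\Big)+\frac{\xi_{yy\alpha\alpha}}{8T^2}+O(T^{-3}). \tag{10}$$

In particular $\eta=O(\sqrt{\ln(2+|y|)})$, and its derivatives are $O(1)$.

As a function of $k$, the summand in Eq. (5) has $j$th derivative $O(T^{-1-j})$. By Poisson summation the sum equals the integral with weight $r$, up to an error smaller than any power of $1/T$. Equations (6) and (10) then give, for bounded $y$,

$$\begin{aligned}
\langle\eta\rangle&=\frac{v_T'}{2T}-\frac{v'''}{8T^2}+O(T^{-3}),&
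\langle\eta^2\rangle&=v_T-\frac{v''-v''(0)}{2T}+o(T^{-1}),\\
\langle\eta\eta''\rangle&=\tfrac14[v''-v''(0)]+o(1),&
\langle\eta^2\eta'\rangle&=o(1).
\end{aligned} \tag{11}$$

We used (c) to discard $\mathsf E\xi^2\xi_y$. The remainders obey the same estimates after differentiation in $y$; for the $o(\cdot)$ terms this follows by interpolation, since all their derivatives are bounded. Likewise $\langle\eta^j\rangle=\mathsf E\xi^j+O(y^j/T)$. By (c), $\eta/\sqrt{v(y)}$ is therefore asymptotically a standard Gaussian, even if $y\to0$.

At low field, Eqs. (6) and (11) give the correction to the Pauli value $M=b$:

$$\frac{\langle M\rangle-b}{b}=\frac{v_2}{T^2}\Big[1+\Big(\frac{5\zeta(5)}{4\pi^2\zeta(3)}-\frac{\pi^2\delta_{\beta1}}{90\zeta(3)}\Big)\frac1T+O(T^{-2})\Big]. \tag{12}$$

The leading term is that of MGS [17]. The coefficient of $1/T$ in the bracket is $0.018$ for $\beta=1$ and $0.109$ for $\beta=2$. Neither this nor Eq. (7) supports a factor of three. Sampling noise is a possible cause of their discrepancy: for $10^3$ independent samples with $\beta=1$, the relative standard error of the correction is about $T/4.3$.

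We next include the exchange, first for small $\kappa=\gamma/T$ and bounded $x=\gamma b/T$. A multiplet of spin $S$ contributes a term proportional to $e^{JS(S+1)/T}\sinh[(S+\frac12)b/T]$ to $Z\sinh(b/2T)$. Therefore, as in Refs. [5,6],

$$Z\sinh(b/2T)=e^{-J/4T}e^{JT\partial_b^2}\big[Z^{(0)}\sinh(b/2T)\big]. \tag{13}$$

Write the operator as a Gaussian convolution and complete the square with the term $Ty^2/4$. With $\tau=(\gamma-1)/T$ and $c(x)=\coth(x/2)$, the result is the exact formula

$$M=M_{\rm eq}+2\gamma\,\partial_xF,\qquad F=\ln\big(e^{\tau\mathcal L}e^{A}\big)(x),\qquad\mathcal L=\partial_x^2+c\,\partial_x . \tag{14}$$

The function $F$ obeys $\partial_\tau F=\mathcal LF+F'^2$, and we may expand it in $\tau$. To justify this, note that the bounds following Eq. (10) and Sobolev's inequality on unit intervals give $|A^{(j)}(y)|\le B(1+|y|)^{1/2}$ for all $y$. Here $B=O(1)$, and $j\ge1$ runs up to any fixed order. Put $\Psi(\mathbf y)=A(|\mathbf y|)+\ln[\sinh(|\mathbf y|/2)/|\mathbf y|]$, a smooth function on $\mathbb R^3$. Up to a smooth nonrandom term,

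$$F=\ln\int d^3y\,(4\pi\tau)^{-3/2}\,e^{\Psi(\mathbf y)-|\mathbf y-\mathbf x|^2/4\tau}. \tag{15}$$

The $x$-derivatives of $F$ are cumulants of derivatives of $\Psi$ under this weight. Since $\Psi$ grows at most as $B|\mathbf y|^{3/2}$, they are bounded by polynomials in $B$, uniformly for $\tau\le1$. The equation for $F$ gives the same for $\tau$-derivatives. Taylor's theorem now yields

$$F=A+\tau\big(\mathcal LA+\tfrac14\eta^2\big)+\tfrac12\tau^2(\mathcal L+\eta\,\partial_x)\big(\mathcal LA+\tfrac14\eta^2\big)+O(\tau^3). \tag{16}$$

The derivative of the remainder is odd in $x$, and hence $O(\tau^3x)$. Averaging with Eq. (11), we obtain

$$\langle M\rangle=M_{\rm eq}+\frac{\gamma^2}{2T}v_T'(x)+\frac{\gamma}{8T^2}\frac{d}{dx}\Big[\gamma(3\gamma-4)v''+4\gamma(\gamma-1)c\,v'+4(\gamma-1)^2c'v\Big]+o(\gamma\kappa^2x). \tag{17}$$

This holds uniformly for $0\le J<1$. At $J=0$ it reduces to Eq. (11). Ising exchange corresponds to $c=0$, and then for $\gamma\gg1$ and $b\to0$ we recover both disorder terms in Eq. (46) of the second paper of Ref. [7].

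Equation (16) also gives $M-M_{\rm eq}=\gamma[\eta(x)+O(\kappa x)]$. The Gaussian law and the variance in Eq. (3) follow, and integrating Eq. (17) gives the area. This settles the first case.

We turn to the second case, which includes $T\ll\gamma$, where this expansion is useless. Define

$$\Lambda=\ln(3+b/T_*),\qquad\ell=\max(\gamma,T),\qquad\lambda=\lceil\Lambda\ell\rceil .$$

The first step is to absorb the temperature into the spectrum. Let $Z_k$ be the canonical partition function of $k$ spinless fermions above the sea, and define effective levels $\mu_k=-T\ln(Z_k/Z_{k-1})$. They increase with $k$, because $Z_k$ is log-concave. At chemical potential $\mu_k$, both $k-1$ and $k$ are most probable particle numbers, so Darroch's theorem gives $k-1\le n(\mu_k)\le k$. The counting function $\mathcal N(\mu)=\max\{k:\mu_k\le\mu\}$ therefore obeys

$$|\mathcal N(\mu)-n(\mu)|\le1 \tag{18}$$

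for every spectrum and every temperature.

Put $u_k=\mu_k-k$ and $W(k)-W(k-1)=u_k$. Under $\langle\cdots\rangle$ the increments of $u_k$ are stationary and have zero mean.

In Eq. (5) take $x_k=\mu_k$ and $w$ uniform on $[0,L]$. For all fillings that contribute, labelled so that $\mu_0\in[0,L]$, Eq. (18) gives

$$|\mathcal N(\mu)-\mu-\nu(\mu)|\le2+L+|\nu(L)|\quad\text{for all }\mu .$$

The estimates below hold simultaneously for these fillings, with constants depending on $L$. Their total weight in Eq. (5) is $1+O(\sqrt{\ln(2+L)}/L)$. Thus moment bounds pass from $\mathsf E$ to $\langle\cdots\rangle$ with $L=1$, and limit laws pass on letting $L\to\infty$ last.

By Eq. (4), $\nu(\mu)=O(\sqrt{\ln(2+|\mu|)})$. Now $u_k>s$ requires $\mathcal N(k+s)<k$, and $u_k\le-s$ requires $\mathcal N(k-s)\ge k$. Markov's inequality then gives $u_k=O(\sqrt{\ln(2+|k|)})$. Comparing the areas on the two sides of the staircase $\mathcal N$, we find

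$$W(k)-W(j)=-\int_j^k\big[\mathcal N(\mu)-\mu+\tfrac12\big]d\mu+e_k-e_j,\qquad e_k=\int_k^{\mu_k}[k-\mathcal N(\mu)]\,d\mu . \tag{19}$$

Here $0\le e_k\le|u_k|\,|\mathcal N(k)-k|=O(\ln(2+|k|))$. Let $\bar u_k=[W(k+\lambda)-W(k)]/\lambda$, and let $\bar\nu_k$ be the mean of $\nu$ over $[k,k+\lambda]$. For $|k|\le\gamma b+2$ we have $\ln(2+|k|+\lambda)\le C\lambda$, and so

$$\bar u_k=-\bar\nu_k+O(1). \tag{20}$$

We also need to know that $W$ is nearly linear. For each $k$ there is a random $B=O(\sqrt{\ln2\Lambda})$ such that

$$|W(k+z)-W(k)-\bar u_kz|\le B(\gamma+|z|)(1+|z|/\ell)^{1/4}\quad\text{for all }z . \tag{21}$$

By stationarity it is enough to prove this for $k=0$. Summing moments over $z$ shows that $\sup_ze_z/(1+|z|)=O(1)$. By Eq. (19) we may therefore replace $W(z)-W(0)$ by $-\int_0^z\nu$. By Eqs. (20) and (4) we may replace $\bar u_0$ by $-\tilde\nu$, where $\tilde\nu$ is the mean of $\nu$ over $[0,\ell]$. This changes the slope by $O(\sqrt{\ln2\Lambda})$.

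It remains to bound $G(z)=\int_0^z(\nu-\tilde\nu)$. For $\rho\ge\ell$ and $|z|,|z'|\le\rho$, we use Eq. (4) and bound the logarithms by small powers to get

$$G(z)-G(z')=O\big(|z-z'|^{7/8}\rho^{1/8}(\rho/\ell)^{1/8}\big).$$

Kolmogorov's continuity criterion gives $\max_{|z|\le\rho}|G|=O(\rho(\rho/\ell)^{1/8})$. Summing over $\rho=2^j\ell$ proves Eq. (21) with $\ell$ in place of $\gamma$. If $\ell=T>\gamma$, then $\nu'=O(1/T)$, so $\max_{|\mu|\le T}|\nu|=O(1)$. This supplies the required bound for $|z|\le\ell$ and completes the proof.

Consider first the partition function for Ising exchange, in the random-potential form of Ref. [4]:

$$Z_I(b)=\sum_mZ_{N/2+m}Z_{N/2-m}\,e^{(Jm^2+bm)/T}\propto\sum_me^{-[m^2/\gamma-bm+V(m)]/T}. \tag{22}$$

Here $V(m)=W(N/2+m)+W(N/2-m)$ exactly. Let $m_0$ be the allowed $m$ nearest to $\gamma b/2$, and put $k_\pm=N/2\pm m_0$. Write

$$V(m_0+z)=V(m_0)+Dz+\gamma U(z),\qquad D=\bar u_{k_+}-\bar u_{k_-}.$$

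Then $\gamma U$ obeys the bound in Eq. (21). Moreover $D$, $U(z)$ and all differences of $V$ have zero mean.

By Eq. (20), $-D$ equals $\bar\nu_{k_+}-\bar\nu_{k_-}$ up to $O(1)$. This is a linear statistic $X(g)$ with ${\rm TV}(g)\le2$ and

$$|\hat g(t)|=\Big|\frac{2\sin m_0t}{t}\,\frac{\sin(\lambda t/2)}{\lambda t/2}\Big|\frac{\pi Tt}{\sinh\pi Tt}.$$

By (a) its variance is $\sigma^2\Lambda+O(\ln2\Lambda)$, and by Eq. (4) it is $O(\sqrt\Lambda)$.

It is also asymptotically Gaussian. For $\beta=2$, cutting $\hat g$ off smoothly at $|t|=1/j$ changes $X(g)$ by $O(1)$ for fixed $j$, and (d) applies to what remains. For $\beta=1$, (e) shows that the sum of two independent copies of $X(g)$ is twice the $\beta=2$ statistic, up to $O(1)$. The higher cumulants of $X(g)/\sqrt\Lambda$ therefore vanish in the limit here too. Thus $D/\sigma\sqrt\Lambda$ tends to a standard Gaussian, with all moments.

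Now set $m=\gamma(b-D)/2+\gamma q$ and $\theta=T/\gamma$. The weights in Eq. (22) become $e^{-(q^2+U)/\theta}$, on a lattice of spacing $1/\gamma\le1$. With $d=1+|D|$, Eq. (21) gives $|U|\le CB(d+|q|)[d+|q|/(1+\theta)]^{1/4}$. By Young's inequality,

$$|U|\le a^2+a|q|+\frac{q^2}{4+4\theta},\qquad a=C(1+B)^{4/3}d^{5/8}=O(\Lambda^{1/3}). \tag{23}$$

Let $[\cdots]_0$ denote the average with weights $e^{-q^2/\theta}$, and $\bar q$ the full thermal mean. We claim that, for every $\theta$,

$$|\bar q|\le Ca,\qquad\big|\theta\ln[e^{-U/\theta}]_0+[U]_0\big|\le Ca^2 . \tag{24}$$

Suppose first that $\theta\le a^2$. Then $q^2+U\ge q^2/2-2a^2$ everywhere, while $q^2+U\le4a^2$ at the $\gamma a$ or more lattice points with $|q|\le a$. The probability of a point with $|q|>4a$ is thus at most $e^{-q^2/8a^2}/\gamma a$, which bounds $\bar q$. The same two inequalities, which also hold for $U=0$, bound each term in the second expression by $Ca^2$.

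Suppose instead that $\theta\ge a^2$, and put $t=|q|/\sqrt\theta$. Then $|U|/\theta\le(a/\sqrt\theta)(1+t+t^2/4)$, whose exponential is integrable against $e^{-t^2}$. Comparing the sum with an integral gives $|[q]_0|\le C$. Expanding $e^{-U/\theta}$ with a first-order remainder for $\bar q$, and a second-order remainder for the logarithm, proves Eq. (24).

It follows that, for all $b\ge0$, the Ising magnetization and free energy satisfy

$$M_I=\gamma(b-D)+O(\gamma\Lambda^{1/3}),\qquad
\langle2T\ln Z_I\rangle={\rm const}+\frac\gamma2\big(b^2+\langle D^2\rangle\big)+O(\gamma\Lambda^{5/6}), \tag{25}$$

where the constant does not depend on $b$. The first relation is immediate from Eq. (24).

For the second, replace $Dz$ by $sDz$ with $0\le s\le1$, keeping $U$ fixed. Equation (23) still holds. The $s$-derivative of $2T\ln Z_I$ is $-2D\bar z=\gamma sD^2+O(\gamma\Lambda^{5/6})$. At $s=0$ the Gaussian weights are nonrandom, so $\langle[U]_0\rangle=0$ and Eq. (24) leaves an error $O(\gamma\Lambda^{2/3})$. Finally, $2T\ln\sum e^{-q^2/\theta}$ has period $2/\gamma$ in $b$ and slope $O(\gamma)$, so it varies by only $O(1)$. Integration over $s$ gives Eq. (25).

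Finally we restore the full rotational symmetry. Counting multiplets by differences between adjacent $S_z$ sectors [5,6] gives

$$2Z\sinh(b/2T)=e^{b/2T}Z_I(b+J)-e^{-b/2T}Z_I(b-J). \tag{26}$$

Take $b\ge T_*$, and define $\omega=b+\frac12\int_{b-J}^{b+J}M_I\,db'$ and $Q=-2T\ln(1-e^{-\omega/T})$. Then

$$2T\ln Z=2T\ln Z_I(b+J)+b-2T\ln\big(2\sinh\tfrac b{2T}\big)-Q ,$$

$$M=M_I(b+J)+1-\coth\frac b{2T}+\frac{2\omega'}{e^{\omega/T}-1}. \tag{27}$$

Substituting $M_I=\gamma b$, and hence $\omega=\gamma b$, reproduces $M_{\rm eq}$.

By Eq. (25), both $\omega-\gamma b$ and $\omega'$ are $O(\gamma\sqrt\Lambda)$. On the event $\omega\ge\gamma b/2$ we have $1/(e^{\omega/T}-1)\le2T_*/b$. The last term of Eq. (27) is then $O(\gamma)$, and so is the deviation of $Q$ from its value at $\omega=\gamma b$.

The opposite event has probability at most $C_pb^{-p}$ for every $p$. On it, let $b_1$ be the first of $2b,4b,\dots$ for which $\omega(b_1)\ge\gamma b_1/2$. Since $M$ increases with the field,

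$$0\le M(b)\le M(b_1)\le M_I(b_1+J)+4\omega'(b_1),\qquad0\le Q(b)\le CT+b_1[M(b_1)+2\gamma].$$

The probability that $b_1=2^jb$ is at most $C_p(2^jb)^{-p}$, and $T\le\gamma b$. Summing over $j$ with the Cauchy–Schwarz inequality shows that this event contributes only $O(\gamma)$ to $M$ and to $Q$. We conclude that, with $D$ evaluated at the field $b+J$,

$$M=M_{\rm eq}-\gamma D+O(\gamma\Lambda^{1/3}),\qquad
\int_{T_*}^b\big(\langle M\rangle-M_{\rm eq}\big)db'=\frac\gamma2\langle D^2\rangle+O(\gamma\Lambda^{5/6}). \tag{28}$$

The integral from $0$ to $T_*$ is $O(\gamma)$. For large $T/\gamma$ this follows from Eq. (17). For bounded $T/\gamma$ it follows from $0\le M(b)\le M(T_*)=O(\gamma)$. Since $v(b/T_*)\sim\sigma^2\Lambda$, the second case is proved, and with it Eq. (3).

In ordinary units the high-field variance is

$$\delta M^2\sim\frac{2\mu_e^2}{\pi^2\beta\,(1-J/\Delta)^2}\,\ln\frac{b}{\max[\Delta,\,(1-J/\Delta)k_BT]} . \tag{29}$$

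The cutoff $\Delta$ is a nonperturbative effect. If Eq. (14) is linearized in $A$, the fluctuations are smoothed only over the thermal width $\sqrt\tau$. For $1\ll T\ll\gamma$ this gives $\ln(b\sqrt{\gamma/T})$, whose ratio to the correct $\ln b$ can be arbitrarily large near the threshold.

The fluctuation amplitude is enhanced by the full Stoner factor, about 17 for the value $J\approx0.94\Delta$ quoted for YFe$_2$Zn$_{20}$ in Ref. [7]. A real grain must also have $T$ and $\gamma\max(b,\Delta)$ well below its Thouless energy.

In summary, the mesoscopic spin magnetization is Gaussian, and its variance follows one scaling function, for every exchange coupling below the Stoner threshold. The same function fixes the area under the correction to the mean. In the second case we have determined only this area, not the mean at each field, and the error bounds decay slowly, as powers of $\Lambda$. One corner of the parameter space remains open, where $b$ and $T/\gamma$ are both at most of order $\Delta$. There our argument bounds the $p$th moment of $M$ by $C_p\gamma^p$ at all temperatures, extending the finiteness result of Ref. [7] to true Wigner–Dyson spectra, but it does not give the distribution.

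---

[1] H. Fröhlich, Physica **4**, 406 (1937); R. Kubo, J. Phys. Soc. Jpn. **17**, 975 (1962); L. P. Gor'kov and G. M. Eliashberg, Sov. Phys. JETP **21**, 940 (1965).

[2] H. Mathur, M. Gökçedağ and A. D. Stone, arXiv:cond-mat/9411020.

[3] Y. Imry, in *Quantum Coherence in Mesoscopic Systems*, ed. B. Kramer (Plenum, 1991); B. L. Altshuler, Y. Gefen and Y. Imry, Phys. Rev. Lett. **66**, 88 (1991).

[4] I. L. Kurland, I. L. Aleiner and B. L. Altshuler, Phys. Rev. B **62**, 14886 (2000).

[5] Y. Alhassid and T. Rupp, Phys. Rev. Lett. **91**, 056801 (2003).

[6] I. S. Burmistrov, Y. Gefen and M. N. Kiselev, arXiv:1201.4641.

[7] D. S. Lyubshin, A. U. Sharafutdinov and I. S. Burmistrov, arXiv:1311.7083; A. U. Sharafutdinov, D. S. Lyubshin and I. S. Burmistrov, arXiv:1408.5662.

[8] M. Schechter, Y. Imry, Y. Levinson and J. von Delft, Phys. Rev. B **63**, 214518 (2001). For exchange and pairing with equidistant levels, see M. Schechter, arXiv:cond-mat/0402293.

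[9] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004).

[10] S. M. Gorbunov, arXiv:2510.15172.

[11] G. Lambert, arXiv:1902.06611.

[12] A. Soshnikov, Ann. Probab. **28**, 1353 (2000); C. P. Hughes and Z. Rudnick, J. Phys. A **36**, 2919 (2003).

[13] F. J. Dyson, J. Math. Phys. **3**, 166 (1962); J. Gunson, J. Math. Phys. **3**, 752 (1962).

[14] J. N. Darroch, Ann. Math. Stat. **35**, 1317 (1964). The infinite sums used here are limits of finite ones.

[15] A. Altland, S. Iida, A. Müller-Groeling and H. A. Weidenmüller, Ann. Phys. (N.Y.) **219**, 148 (1992).

[16] A. Kamenev and Y. Gefen, Phys. Rev. B **56**, 1025 (1997); M. Goldstein and R. Berkovits, arXiv:cond-mat/0308222.

[17] The Pauli magnetization quoted in Ref. [2] corresponds to $b=2\Delta_z$. With this identification our low-field mean and variance at $J=0$ agree with theirs. The coefficient of the logarithm in Eq. (29) is twice the one printed there, and agrees with the standard number variance [9].
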